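\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short construction of the projective Euler operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Upmeier's theorem on the existence, uniqueness and properties of the projective Euler operation for principal $B\U(1)$-bundles oriented in twisted K-theory. The operation is obtained by descending an explicit class on the bundle that carries the universal orientation. Its composition law reduces to the residue theorem.

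As a supplement, we recover the projective rank operation and the classification of stable pushforward operations.
\end{abstract}

\maketitle

\section{Introduction}

If one divides the automorphism groups in a moduli stack of sheaves or quiver representations by the scalars, one obtains, topologically, a principal bundle $\pi\colon P\to B$ with group $G=B\U(1)$. In his work on Lie brackets and wall-crossing, Joyce \cite{Joy} conjectured that a twisted K-theory class determines a wrong-way map for $\pi$. Upmeier \cite{Up} constructed this map, the projective Euler operation, by classifying all stable operations of its kind. The purpose of this paper is to give a direct construction.

We work in the setting of \cite{Up}. Cohomology is singular with rational coefficients, and $\eta_P\in H^3(B)$ is the characteristic class of $P$. We take $G$ to be a topological abelian group, acting on $B\U\times\Z$ by the tensor product. An \emph{orientation} of rank $r$ is a homotopy class $\theta$ of equivariant maps $f_\theta\colon P\to B\U\times\{r\}$, that is, an element of rank $r$ of the twisted K-group $K_P(B)$. Forgetting equivariance gives a class $\tilde\theta\in K(P)$. On the trivial bundle $G\times B$, orientations correspond to classes $\vartheta\in K(B)$, and $\tilde\theta=V(1)\boxtimes\vartheta$ for the universal line bundle $V(1)$. We put $c_j=0$ for $j<0$.

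An action $\ell\colon G\times X\to X$ defines an operator $t\colon H^*(X)\to H^{*-2}(X)$ by
\[
 \ell^*\alpha=1\times\alpha+c_1\times t\alpha+(\text{terms divisible by }c_1^2).
\]
It is a derivation, since $\ell^*$ is multiplicative. The iterate $t^i\alpha$ is written $t^i\diamond\alpha$ in \cite{Up}.

The dual bundle $\breve\pi\colon\breve P\to B$ is $P$ with the inverse action, and dualizing vector bundles turns $\theta$ into an orientation $\breve\theta$ of $\breve P$. Given two bundles $\pi_k\colon P_k\to B$, $k=1,2$, let $\pi_3\colon P_3=P_1\otimes_GP_2\to B$ be their tensor product and let $Q=P_1\times_BP_2$. The three projections $\kappa_k\colon Q\to P_k$ are principal $G$-bundles, where $g$ sends $(p_1,p_2)$ to
\[
 (p_1,gp_2)\ \text{ for }\kappa_1,\qquad (gp_1,p_2)\ \text{ for }\kappa_2,\qquad (g^{-1}p_1,gp_2)\ \text{ for }\kappa_3.
\]
For $j\neq k$ the map $\kappa_j$ is a morphism from the bundle $\kappa_k$ to $P_j$, except that for $(j,k)=(1,3)$ the target is $\breve P_1$. These morphisms define the pullback orientations in (h) below.

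\begin{thm}[{Upmeier \cite[Thm.~1.1]{Up}}]
\label{thm:main}
There is exactly one way to assign to every principal $G$-bundle $\pi\colon P\to B$ and every orientation $\theta$, of any rank $r\in\Z$, a map
\[
 \pi_!^\theta\colon H^*(P)\longrightarrow H^{*+2r+2}(B)
\]
such that the following hold. These maps are $\Q$-linear.
\begin{enumerate}
\item Naturality: $\phi^*\circ\pi_!^\theta=(\pi')_!^{\Phi^*\theta}\circ\Phi^*$ for every bundle $\pi'\colon P'\to B'$ and every morphism $\Phi\colon P'\to P$ covering $\phi\colon B'\to B$.
\item Stability: $(\pi\times\id_{S^1})_!^{\theta\times S^1}(\alpha\times[S^1])=\pi_!^\theta(\alpha)\times[S^1]$, where $\theta\times S^1$ is the pullback of $\theta$ to $P\times S^1$.
\item Normalization: $\pi_!^\theta(c_1^i\times1)=c_{i+r+1}(\vartheta)$ if $P=G\times B$.
\item Euler class: $\pi_!^\theta(1)$ is the Atiyah--Segal class $c_{r+1}(\theta)$.
\item Base-linearity: $\pi_!^\theta(\alpha\cup\pi^*\beta)=\pi_!^\theta(\alpha)\cup\beta$. Hence $\pi_!^\theta\pi^*\beta=c_{r+1}(\theta)\cup\beta$.
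\item Push-pull formula: $\pi^*\pi_!^\theta(\alpha)=\sum_{i\geqslant0}\frac1{i!}\,t^i\alpha\cup c_{i+r+1}(\tilde\theta)$.
\item Duality: $\breve\pi_!^{\breve\theta}=(-1)^{r+1}\pi_!^\theta$.
\item Composition: for orientations $\theta_k$ of rank $r_k$ on $P_k$, $k=1,2,3$,
\begin{multline*}
 (\pi_2)_!^{\theta_2}\circ(\kappa_2)_!^{\kappa_1^*\theta_1+\kappa_3^*\theta_3}
 -(\pi_1)_!^{\theta_1}\circ(\kappa_1)_!^{\kappa_2^*\theta_2+\kappa_3^*\theta_3}\\
 =(-1)^{r_1}(\pi_3)_!^{\theta_3}\circ(\kappa_3)_!^{\kappa_1^*\breve\theta_1+\kappa_2^*\theta_2}.
\end{multline*}
\item $\pi_!^\theta(\alpha)\cup\eta_P=0$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is proved in \S\ref{s2} and \S\ref{s3}. One would like to take (f) as the definition, but in rank zero $\pi^*$ need not be injective. The proof in \cite{Up} deals with this by making the bundle, the orientation and the class $\alpha$ all universal. That requires a mapping space for each degree of $\alpha$, a spectrum assembled from these spaces, the computation of an inverse limit of cohomology groups, and separate arguments for additivity and base-linearity. We know of no other published proof, and the recent account \cite[\S2.5]{AJ} refers to this one.

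We keep $P$ and $\alpha$ fixed and make only the orientation universal, by passing to $P\times(B\U\times\{r\})$. On that bundle an integration by parts shows that the right-hand side of (f) has exactly one descent to the base, provided that in rank zero we ask it to vanish at $\theta=0$ (Lemma~\ref{lem:descent}). This defines the operation in all degrees at once, and the uniqueness of the descent yields its formal properties. The same lemma shows that \emph{a natural class is zero if it vanishes for trivial bundles and for the zero orientation}. By the pigeonhole principle, this reduces (h) to the residue theorem. Finally, a special case of (h) forces $\pi^0_!=0$, which gives uniqueness. No spectra, mapping spaces or classification results are used.

In \S\ref{s4}, on which Theorem~\ref{thm:main} does not depend, we also obtain the two companion theorems of \cite{Up}.

\begin{thm}[{\cite[Thm.~1.2]{Up}}]
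\label{thm:rank}
There is a natural, stable, base-linear operation $s_\theta^*\colon H^*(P)\to H^*(B)$, the projective rank operation, with
\[
 s_\theta^*(1)=r,\qquad \pi^*s_\theta^*(\alpha)=\sum\nolimits_{i\geqslant0}(-1)^it^i\alpha\cup\ch_i(\tilde\theta),
\]
and with the normalization $s_\theta^*(c_1^i\times1)=(-1)^ii!\ch_i(\vartheta)$ on trivial bundles. Each of $s_\theta^*$ and $\pi_!^\theta$ is determined by naturality, stability and its normalization.
\end{thm}

Fix $r$. A \emph{pushforward operation} of degree $k$ is a family of maps $\Xi_{P,\theta}\colon H^*(P)\to H^{*+k}(B)$, one for each bundle with an orientation of rank $r$, that is natural as in (a). Additivity is not assumed. It is \emph{stable} if it satisfies (b). Let $S$ be the graded ring whose elements of degree $2d$ are the series $D=\sum_{i\geqslant0}\xi_it^i$ with $\xi_i\in H^{2d+2i}(B\U\times\{r\})$, multiplied using $t\cdot\xi=\xi t+t(\xi)$. It acts on $H^*(P)$ by $D\alpha=\sum_it^i\alpha\cup\xi_i(\tilde\theta)$, and hence on stable operations by precomposition.

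\begin{thm}[{\cite[Thm.~1.4]{Up}}]
\label{thm:class}
\leavevmode
\begin{enumerate}
\item For $r=0$, every stable operation of even degree is $\pi_!^\theta\circ D$ for some $D\in S$. Those of odd degree form a one-dimensional space, which lies in degree $3$.
\item For $r\neq0$, every stable operation of even degree is $s_\theta^*\circ D$ for some $D\in S$. Those of odd degree are zero.
\end{enumerate}
\end{thm}

Several ingredients are taken from earlier work. The use of the Wang sequence is due to Atiyah--Segal \cite[\S3]{AS} and is also central to \cite{Up}. The recursion \eqref{eq:recursion}, its two basic solutions and the universal example of \S\ref{s4} come from \cite{Up}. The role of $t$ for rationally trivial bundles and the residue expression \eqref{eq:trivial} belong to Joyce's vertex algebra construction \cite{Joy}; see \cite[Thm.~2.9]{GJT} and \cite[\S2.3]{Bu}. Identity \eqref{eq:residue} is the standard one behind the Jacobi identity for vertex algebras \cite{FLM}. The homological operation and the Lie bracket are applications of Theorem~\ref{thm:main}, for which we refer to \cite[\S3.7, \S4]{Up}.

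\section{Pushforward operations and descent}
\label{s2}

We recall the Wang sequence in \S\ref{s21}, prove the descent lemma in \S\ref{s22}, and construct operations in \S\ref{s23}.

\subsection*{Conventions for characteristic classes}

For a K-theory class $\vartheta$ of rank $r$ put $E_\vartheta(z)=\sum_{j\geqslant0}c_j(\vartheta)z^{r-j}$. A power $(z+w)^n$, $n\in\Z$, is always expanded in non-negative powers of the \emph{second} summand. The usual rules for the Chern classes of sums, duals and twists by a line bundle $L$ then read
\begin{equation}
\label{eq:E}
 E_{\vartheta+\vartheta'}=E_\vartheta E_{\vartheta'},\quad
 E_{\breve\vartheta}(z)=(-1)^rE_\vartheta(-z),\quad
 E_{L\otimes\vartheta}(z)=E_\vartheta(z+c_1(L)).
\end{equation}
Fix $r$ and let $F=B\U\times\{r\}$, so that $H^*(F)=\Q[c_1,c_2,\ldots]=\Q[\ch_1,\ch_2,\ldots]$. Put $\ch_0=r$. The terms linear in $c_1(L)$ in \eqref{eq:E} and in $\ch(L\otimes\vartheta)=e^{c_1(L)}\ch(\vartheta)$ give
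\begin{equation}
\label{eq:t}
 tc_j=(r-j+1)c_{j-1},\qquad t\ch_{j+1}=\ch_j.
\end{equation}

\subsection{The Wang sequence}
\label{s21}

\begin{lem}
\label{lem:wang}
Every principal $G$-bundle $\pi\colon P\to B$ has a natural exact sequence
\[
 H^{n-1}(P)\xrightarrow{\ t\ }H^{n-3}(P)\xrightarrow{\ \delta\ }H^n(B)\xrightarrow{\ \pi^*\ }H^n(P)\xrightarrow{\ t\ }H^{n-2}(P).
\]
\end{lem}

\begin{proof}
Consider the fibre bundle $P\to EG\times_GP\to BG$. Its total space maps to $B$ with contractible fibres, and under this weak equivalence the inclusion of the fibre becomes $\pi$. A generator $S^3\to BG=K(\Z,3)$ of $\pi_3$ is a rational homology equivalence of simply connected spaces. By the Serre spectral sequence, the pullback $Y\to S^3$ therefore has $H^*(Y)\cong H^*(B)$.

We take the Wang sequence of $Y$. This is the long exact sequence of the pair $(Y,P)$, with the identification $H^n(Y,P)\cong H^n((D^3,S^2)\times P)\cong H^{n-3}(P)$. Its differential $d$ is given by $\varphi^*\alpha=1\times\alpha\pm[S^2]\times d\alpha$, where $\varphi\colon S^2\times P\to P$ is the clutching map \cite[(3.5), (3.8)]{AS}. Here $\varphi$ is the restriction of the action to a generator $S^2\to G$ of $\pi_2$, so $d=\pm t$.
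\end{proof}

If $P$ has an orientation $\theta$, then \eqref{eq:t} gives, for $y\in H^*(P)$ and $j\geqslant0$, the finite telescoping sum
\begin{equation}
\label{eq:parts}
 \ch_j(\tilde\theta)\,y=t\Bigl(\sum\nolimits_{i\geqslant0}(-1)^i\ch_{j+i+1}(\tilde\theta)\,t^iy\Bigr).
\end{equation}
Thus $\delta$ vanishes on the ideal generated by the classes $\ch_j(\tilde\theta)$, $j\geqslant0$.

\subsection{The universal orientation}
\label{s22}

Let $\pi\colon P\to B$ be a principal $G$-bundle. With the diagonal action, $\hat P=P\times F$ is a principal bundle $\hat\pi\colon\hat P\to\hat B$, and the projection to $F$ is an orientation $\hat\theta$. The projection $\pr\colon\hat P\to P$ covers a map $q\colon\hat B\to B$. An orientation $\theta$ of $P$ of rank $r$ gives a morphism $(\id,f_\theta)\colon P\to\hat P$ that pulls $\hat\theta$ back to $\theta$. It covers a section $\sigma_\theta\colon B\to\hat B$ of $q$, well defined up to homotopy. If $r=0$, we have in particular the section $\sigma_0$ given by $0\in K_P(B)$.

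Call $v\in H^*(\hat B)$ \emph{reduced} if either $r\neq0$, or $r=0$ and $\sigma_0^*v=0$. The reduced classes form an ideal. By the K\"unneth theorem, $H^*(\hat P)=H^*(P)[\ch_1,\ch_2,\ldots]$. Let $I\subset H^*(\hat P)$ be the ideal generated by $\ch_0=r,\ch_1,\ch_2,\ldots$.

\begin{lem}
\label{lem:descent}
If $y\in I$ and $ty=0$, then $y=\hat\pi^*v$ for exactly one reduced class $v$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:wang} provides some $v$ with $\hat\pi^*v=y$. If $r=0$, then $\pi^*\sigma_0^*v=(\id,f_0)^*y=0$, because $y\in I$ and the zero class has zero Chern character. As $q\hat\pi=\pi\pr$, the reduced class $v-q^*\sigma_0^*v$ also pulls back to $y$. This proves existence.

For uniqueness, let $v$ be reduced with $\hat\pi^*v=0$. Then $v=\delta z$ for some $z\in H^*(\hat P)$, and $\delta(I)=0$ by \eqref{eq:parts}. If $r\neq0$, then $I$ is the whole ring, so $v=0$. If $r=0$, write $z\equiv\pr^*\alpha$ modulo $I$. Naturality of $\delta$ gives $v=q^*\delta\alpha$. Hence $\delta\alpha=\sigma_0^*v=0$, and again $v=0$.
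\end{proof}

Call an oriented bundle $(P,\theta)$ \emph{degenerate} if $P$ is trivial or $\theta=0$. This condition is preserved by pullback.

\begin{cor}
\label{cor:vanishing}
Fix $P\to B$ and $r$. Suppose that a class $u(\Phi,\theta)\in H^*(B')$ is given for every bundle $P'\to B'$, morphism $\Phi\colon P'\to P$ and orientation $\theta$ of $P'$ of rank $r$. Assume that $u(\Phi\Psi,\Psi^*\theta)=\psi^*u(\Phi,\theta)$ for every morphism $\Psi\colon P''\to P'$ covering $\psi$. If $u(\Phi,\theta)=0$ whenever $(P',\theta)$ is degenerate, then $u(\id_P,\theta)=0$ for all $\theta$.
\end{cor}

\begin{proof}
The class $v=u(\pr,\hat\theta)$ satisfies $\sigma_\theta^*v=u(\id_P,\theta)$ for all $\theta$. In particular it is reduced. The bundle $\hat\pi^*\hat P$ has the diagonal section and is thus trivial, so $\hat\pi^*v=0$. By Lemma~\ref{lem:descent}, $v=0$.
\end{proof}

\subsection{Construction of operations}
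\label{s23}

\begin{prop}
\label{prop:construction}
Let $\xi_i\in H^{2d+2i}(F)$, $i\geqslant0$, satisfy
\begin{equation}
\label{eq:recursion}
 t\xi_0=0,\qquad t\xi_{i+1}=-\xi_i.
\end{equation}
There is a unique pushforward operation $\Xi$ of degree $2d$ such that
\begin{equation}
\label{eq:pushpull}
 \pi^*\Xi_{P,\theta}(\alpha)=\sum\nolimits_{i\geqslant0}t^i\alpha\cup\xi_i(\tilde\theta)
\end{equation}
and, if $r=0$, such that $\Xi_{P,0}=0$. It is $\Q$-linear, base-linear and stable.
\end{prop}

\begin{proof}
For $\alpha\in H^*(P)$ consider the finite sum $y(\alpha)=\sum_it^i\alpha\times\xi_i\in H^*(\hat P)$. By \eqref{eq:recursion}, $ty(\alpha)=0$. The derivation $t$ sends the generators $\ch_j$ of $H^*(F)$ into $I$, so $\xi_i=-t\xi_{i+1}\in I$ and $y(\alpha)\in I$. Let $v(\alpha)$ be the reduced class with $\hat\pi^*v(\alpha)=y(\alpha)$, and define
\[
 \Xi_{P,\theta}(\alpha)=\sigma_\theta^*v(\alpha).
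\]
Then $\pi^*\Xi_{P,\theta}(\alpha)=(\id,f_\theta)^*y(\alpha)$, which is \eqref{eq:pushpull}, and $\Xi_{P,0}=0$ if $r=0$.

A morphism $\Phi\colon P'\to P$ induces a map $\hat\phi\colon\hat B'\to\hat B$ with $\hat\phi\,\sigma_{\Phi^*\theta}\simeq\sigma_\theta\,\phi$. In particular $\hat\phi^*$ preserves reduced classes. The uniqueness in Lemma~\ref{lem:descent} now shows that $v$ is $\Q$-linear and that
\[
 v(\Phi^*\alpha)=\hat\phi^*v(\alpha),\qquad v(\alpha\cup\pi^*\beta)=v(\alpha)\cup q^*\beta.
\]
Indeed, in each case both sides are reduced and have the same pullback to the total space; for the last equation we use $t\pi^*\beta=0$. Hence $\Xi$ is linear, natural and base-linear. Stability follows from naturality and base-linearity with $\beta=1\times[S^1]$.

If $\Xi'$ is a second such operation, fix $P$ and $\alpha$ and apply Corollary~\ref{cor:vanishing} to $u(\Phi,\theta)=\Xi_{P',\theta}(\Phi^*\alpha)-\Xi'_{P',\theta}(\Phi^*\alpha)$. This class vanishes for $\theta=0$ by assumption. It vanishes for trivial $P'$ by \eqref{eq:pushpull}, since $(\pi')^*$ is then injective.
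\end{proof}

On a trivial bundle we have $H^*(G\times B)=H^*(B)[x]$ with $x=c_1\times1$, and $t=\partial/\partial x$. Restricting \eqref{eq:pushpull} to the unit section, where $x=0$ and $\tilde\theta=\vartheta$, gives
\begin{equation}
\label{eq:normal}
 \Xi_{G\times B,\theta}(x^i)=i!\,\xi_i(\vartheta).
\end{equation}

\section{The projective Euler operation}
\label{s3}

By \eqref{eq:t} we have $tc_{i+r+1}=-i\,c_{i+r}$, so the classes $\xi_i=c_{i+r+1}/i!$ satisfy \eqref{eq:recursion}. We define $\pi_!^\theta$ to be the resulting operation of Proposition~\ref{prop:construction}. In particular, $\pi_!^0=0$.

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}(a)--(g) and (i)}{Proof of Theorem 1.1(a)-(g) and (i)}}

Linearity and (a), (b), (e), (f) are contained in Proposition~\ref{prop:construction}, and (c) is \eqref{eq:normal}.

By definition, $c_{r+1}(\theta)$ is the characteristic class whose value on the universal oriented bundle $EG\times F$ is the class on the base that pulls back to $c_{r+1}$; see \cite[Prop.~8.8]{AS}. There is only one such class, by Lemma~\ref{lem:wang} and $H^{\mathrm{odd}}(F)=0$. Hence (d) follows from (a) and from (f) with $\alpha=1$.

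Passing to $(\breve P,\breve\theta)$ replaces $t$ by $-t$ and $c_j(\tilde\theta)$ by $(-1)^jc_j(\tilde\theta)$. Therefore the pushforward operation $(P,\theta)\mapsto(-1)^{r+1}\breve\pi_!^{\breve\theta}$ satisfies (f). It also vanishes for $\theta=0$, so the uniqueness in Proposition~\ref{prop:construction} gives (g).

The bundle $\pi^*P$ is trivial, so $\pi^*\eta_P=0$. Now (e) gives $\pi_!^\theta(\alpha)\cup\eta_P=\pi_!^\theta(\alpha\cup\pi^*\eta_P)=0$, which is (i).

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}(h)}{Proof of Theorem 1.1(h)}}

Let $\Delta\in H^*(B)$ be the difference of the two sides of (h), evaluated at $\alpha\in H^*(Q)$. Fix $k\in\{1,2,3\}$. Given a morphism $\Phi\colon P'\to P_k$ and an orientation $\theta$ of $P'\cong\phi^*P_k$ of rank $r_k$, pull all the data back along $\phi$ and replace the $k$th orientation by $\theta$. Let $u(\Phi,\theta)$ be the class $\Delta$ of the new data. By (a) and Corollary~\ref{cor:vanishing}, it suffices to prove $\Delta=0$ for those new data in which the $k$th pair is degenerate. The other two pairs have only been pulled back, so they stay degenerate if they were. Doing this for $k=1,2,3$ in turn, we may assume that all three pairs $(P_k,\theta_k)$ are degenerate. Then two of the orientations are zero or two of the bundles are trivial.

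Suppose that two of the orientations are zero. The term of (h) that passes through $P_k$ composes an operation oriented by $\theta_k$ with one whose orientation is built from the other two. One of these operations has the zero orientation. Hence all three terms vanish.

Suppose instead that two of the bundles are trivial. Then so is the third. For a trivial bundle and $f\in H^*(B)[x]$, properties (c) and (e) say that
\begin{equation}
\label{eq:trivial}
 \pi_!^\theta(f)=\Res_x f(x)E_\vartheta(x),
\end{equation}
where $\Res_x$ is the coefficient of $x^{-1}$. Write $P_k=G\times B$ and $Q=G\times G\times B$, with $\kappa_3(g_1,g_2,b)=(g_1g_2,b)$. Let $x,y,w$ be the classes $c_1\times1$ on $P_1,P_2,P_3$. On $Q$ we have $w=x+y$, and $\alpha$ is a polynomial $f(x,y)$ over $H^*(B)$. Put $E_k=E_{\vartheta_k}$.

We trivialize $\kappa_2$ by the section $g_1=1$, and both $\kappa_1$ and $\kappa_3$ by the section $g_2=1$. The fibre classes of $\kappa_2,\kappa_1,\kappa_3$ are then $x,y,y$. By \eqref{eq:E}, the series of their orientations, restricted to these sections, are
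\[
 E_1(x)E_3(x+y),\qquad E_2(y)E_3(y+x),\qquad (-1)^{r_1}E_1(-y+w)E_2(y).
\]
Applying \eqref{eq:trivial} twice to each term turns (h) into
\begin{multline*}
 \Res_y\Res_x f(x,y)E_1(x)E_2(y)\bigl(E_3(x+y)-E_3(y+x)\bigr)\\
 =\Res_y\Res_w f(w-y,y)E_1(-y+w)E_2(y)E_3(w).
\end{multline*}
The order in which the coefficients are taken is immaterial, and by homogeneity only finitely many terms of the $E_k$ contribute. Expanding $f$ and the $E_k$, we are left to show that, for $a,b,c\in\Z$,
\begin{equation}
\label{eq:residue}
 \Res_x x^ay^b(x+y)^c-\Res_x x^ay^b(y+x)^c=\Res_w(-y+w)^ay^bw^c.
\end{equation}
Each term is a multiple of $y^{a+b+c+1}$, so we may treat $y$ as a non-zero complex number. The three series are then the Laurent expansions of one rational function of $x$, at $x=\infty$, at $x=0$, and at $x=-y$ in the coordinate $w=x+y$. This function has no other poles, so \eqref{eq:residue} is the residue theorem. This proves (h).

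\begin{rem}
In \cite[\S3.6]{Up}, property (h) is reduced to trivial bundles by the assertion that these detect all even-degree stable operations for $G\times G$. That assertion needs qualification when all ranks are zero. The operation $\delta\circ\delta\colon H^*(Q)\to H^{*+3}(P_1)\to H^{*+6}(B)$ vanishes on trivial bundles, but Lemma~\ref{lem:wang} shows that it is non-zero for $Q=EG\times EG$. The argument above avoids the issue by testing zero orientations as well.
\end{rem}

\subsection{\texorpdfstring{Proof of uniqueness in Theorem~\ref{thm:main}}{Proof of uniqueness in Theorem 1.1}}

Now let $\pi_!^\theta$ denote any family satisfying (a), (f) and (h). By Proposition~\ref{prop:construction}, it suffices to show that $\pi_!^0=0$ for every bundle $\pi\colon P\to B$.

Suppose that an oriented bundle has a section along which $\tilde\theta$ restricts to the constant class $-1$. Restricting (f) to this section leaves only the term $i=0$, so the operation is the pullback along the section.

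Apply (h) with $P_1=P$, $P_2=G\times B$, $\theta_1=0$, $\vartheta_2=-1$ and $\theta_3=0$. Let $\varepsilon$ be the unit section of $P_2$, and use it to identify $P_3$ with $P$. The map $\tau\colon P\to Q$, $\tau(p)=(p,\varepsilon\pi(p))$, is a section of both $\kappa_1$ and $\kappa_3$, and along it their orientations restrict to $-1$. Hence $(\pi_2)_!=\varepsilon^*$ and $(\kappa_1)_!=(\kappa_3)_!=\tau^*$, and (h) reads
\[
 \varepsilon^*\circ(\kappa_2)_!^0-\pi_!^0\circ\tau^*=\pi_!^0\circ\tau^*.
\]
The left-hand side is zero by (a), because $\tau$ is a morphism from $P$ to the bundle $\kappa_2$ that covers $\varepsilon$. Since $\tau^*$ is surjective, $\pi_!^0=0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Classification of stable operations}
\label{s4}

To describe all stable operations we do need a universal cohomology class, but one even degree at a time is enough. Spaces are compactly generated. Pulling back along a CW approximation of $B$ changes neither $H^*(B)$ nor $H^*(P)$, so identities between pushforward operations may be checked over CW complexes.

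\subsection{The form of a stable operation}

Let $m>0$ be even. Let $M$ be the component of the constant maps in $\Map(G,K(\Q,m))$, with $G$ acting by translation. The principal bundle $U=EG\times F\times M$ is oriented by its projection to $F$. Evaluation at $1\in G$ pulls the fundamental class $\jmath$ of $K(\Q,m)$ back to a class $\iota\in H^m(U)$.

By a theorem of Thom \cite{Thom}, the slant products of $\ev^*\jmath$ with generators of the groups $H_{2i}(G)$ define a weak equivalence $\Map(G,K(\Q,m))\to\prod_{2i\leqslant m}K(\Q,m-2i)$. Up to non-zero scalars these slant products are the classes $t^i\iota$. Hence $H^*(U)$ is the polynomial ring over $H^*(F)$ on the $t^i\iota$ with $2i<m$. In particular, $H^{\mathrm{odd}}(U)=0$.

Let $(P,\theta)$ be an oriented bundle over a CW complex and let $\alpha\in H^n(P)$, $n<m$. Put $T=(S^1)^{m-n}$ and $\omega=[S^1]\times\cdots\times[S^1]\in H^{m-n}(T)$. Represent $\alpha\times\omega$ by $h\colon P\times T\to K(\Q,m)$. As $h$ is null-homotopic on each orbit, $p\mapsto(g\mapsto h(gp))$ is an equivariant map $P\times T\to M$. Together with a classifying map and $f_\theta$, it gives an orientation-preserving morphism $\Phi\colon P\times T\to U$ with $\Phi^*\iota=\alpha\times\omega$.

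Write a class $y\in H^*(U)$ as $y_0+D_y\iota$ plus terms of order at least two in the $t^i\iota$, where $y_0\in H^*(F)$ and $D_y\in S$ involves only powers $t^i$ with $2i<m$. Since $\omega^2=0$, we have, for every stable operation $\Xi$,
\begin{equation}
\label{eq:linearize}
 \Phi^*y=y_0(\tilde\theta)\times1+D_y\alpha\times\omega,\qquad \phi^*\Xi(\iota)=\Xi(\alpha)\times\omega.
\end{equation}

The map $\delta$ of Lemma~\ref{lem:wang} commutes with cross products on the right, by its construction. It is thus a stable operation of degree $3$. Up to sign, it is the operation called $\eta$ in \cite{Up}.

\begin{prop}
\label{prop:stable}
\leavevmode
\begin{enumerate}
\item Every stable operation of even degree is one of those in Proposition~\ref{prop:construction}. It is determined by its values on the classes $x^i$ on trivial bundles.
\item Every stable operation of odd degree is a rational multiple of $\delta$. The operation $\delta$ is zero if and only if $r\neq0$.
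\end{enumerate}
\end{prop}

\begin{proof}
(a) Orient $G\times F\to F$ by the universal class $\vartheta\in K(F)$ and put $\xi_i=\Xi(x^i)/i!\in H^*(F)$. Taking $y=\pi^*\Xi(\iota)$ in \eqref{eq:linearize} gives $\pi^*\Xi(\alpha)=D_y\alpha$ whenever $\deg\alpha<m$. Evaluate this at $x^i\in H^*(G\times F)$ and restrict to the unit section. We find that the coefficient of $t^i$ in $D_y$ is $\xi_i$ for $2i<m$. Since $m$ is arbitrary, \eqref{eq:pushpull} holds for all $\alpha$.

Applying $t$ to \eqref{eq:pushpull} gives $\sum_it^i\alpha\cup(t\xi_i+\xi_{i-1})(\tilde\theta)=0$, where $\xi_{-1}=0$. The same evaluation now yields \eqref{eq:recursion}. Let $\Xi'$ be the operation that Proposition~\ref{prop:construction} attaches to the $\xi_i$. Then $\pi^*\Xi(\iota)=\pi^*\Xi'(\iota)$. For the bundle $U$, the map $\pi^*$ is injective in even degrees by Lemma~\ref{lem:wang}. Hence $\Xi(\iota)=\Xi'(\iota)$ for all even $m>0$, and \eqref{eq:linearize} gives $\Xi=\Xi'$.

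(b) Here $\pi^*\Xi(\iota)\in H^{\mathrm{odd}}(U)=0$, so $\Xi(\iota)=\delta y$ for some $y$. By \eqref{eq:linearize}, $\Xi(\alpha)=\delta(D_y\alpha)$ whenever $\deg\alpha<m$. Recall that $\delta$ vanishes on the image of $t$ and on all multiples of the $\ch_j(\tilde\theta)$, $j\geqslant0$. If $r\neq0$, it follows that $\delta=0$ and $\Xi=0$. If $r=0$, only the scalar term $\lambda_m\in\Q$ of $D_y$ contributes, so $\Xi=\lambda_m\delta$ in degrees below $m$. On $EG$ with the zero orientation, Lemma~\ref{lem:wang} gives $\delta(1)\neq0$. Hence $\delta\neq0$, and $\lambda_m$ is independent of $m$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:rank}}{Proof of Theorem 1.2}}

By \eqref{eq:t}, the classes $\xi_i=(-1)^i\ch_i$ satisfy \eqref{eq:recursion}. Let $s_\theta^*$ be the resulting operation. Its normalization is \eqref{eq:normal}, and $s_\theta^*(1)=r$ follows from \eqref{eq:pushpull} because $\pi^*$ is injective in degree zero. The uniqueness statements follow from Proposition~\ref{prop:stable}(a).\qed

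\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:class}}{Proof of Theorem 1.3}}

The odd case is Proposition~\ref{prop:stable}(b). Let $\Xi$ be a stable operation of even degree, with coefficients $\xi_i$, and put $D=\sum_i\xi_it^i$. Then $\pi^*\circ\Xi=D$. If $r\neq0$, the identity $s_\theta^*\pi^*=r$ gives $\Xi=s_\theta^*\circ(D/r)$.

For $r=0$ we use Euler's identity, as one does in the invariant theory of Weitzenb\"ock derivations \cite{Bed}. Put $a_j=c_{j+1}/j!$. Then $H^*(\hat P)=H^*(P)[a_0,a_1,\ldots]$ and $I=(a_0,a_1,\ldots)$, with $ta_0=0$ and $ta_{j+1}=-a_j$. The derivations $\partial_j=\partial/\partial a_j$ satisfy $t\partial_j-\partial_jt=\partial_{j+1}$, as one checks on generators. The operator $\nu=\sum_ja_j\partial_j$ multiplies a monomial in the $a_j$ by its length. It therefore commutes with $t$ and is invertible on $I$.

For $\alpha\in H^*(P)$ let $z=\nu^{-1}\sum_it^i\alpha\times\xi_i$. Then $tz=0$, so $\partial_jz=t^j\partial_0z$ by induction on $j$. Hence
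\[
 \sum\nolimits_it^i\alpha\times\xi_i=\nu z=\sum\nolimits_ja_j\,t^j\partial_0z.
\]
Put $D'=\sum_i(\partial_0\nu^{-1}\xi_i)t^i\in S$. Pulling the last equation back along $(\id,f_\theta)$ gives $D\alpha=\pi^*\pi_!^\theta(D'\alpha)$. Thus $\pi_!^\theta\circ D'$ satisfies \eqref{eq:pushpull} and vanishes for $\theta=0$. By Proposition~\ref{prop:construction}, it equals $\Xi$.\qed

\end{document}
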